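# Realizations on conic manifolds with boundary: a proof from the local elliptic estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coriasco, Schrohe and Seiler determined the minimal and maximal $L^p$-realizations of an elliptic boundary problem on a manifold with conical points, together with their adjoints and their relative index. We give a short proof of their theorem in full generality. The only result on elliptic equations that we quote is the local theorem of Agmon, Douglis and Nirenberg for smooth boundaries.

## 1. Known results and what is new

For conic manifolds without boundary, the theorem is due to Lesch [L]. Gil and Mendoza [GM] described the minimal domain, and Schrohe and Seiler [SS] the maximal domain. Asymptotic expansions of solutions go back to Agmon and Nirenberg [AN] and Kondrat'ev [Ko], with the weighted $L^p$ theory due to Maz'ya and Plamenevskii [MP].

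With boundary, the theorem was proved by Coriasco, Schrohe and Seiler [CSS]. Krainer [Kr], for $p=2$, and Roidos, Schrohe and Seiler [RSS], for all $p$, streamlined the description of the domains by allowing inhomogeneous boundary data. They assume ellipticity with parameter, which is stronger, and they draw on the cone pseudodifferential calculus and on [CSS]. I know of no proof of the full statement other than that of [CSS].

What is new here is the proof. It makes three simplifications.

1. **The adjoints are found by a local argument,** before any analysis at the tip. In [CSS] this step needs a specially corrected parametrix and a computation of the conormal symbol of the adjoint problem.
2. **A crude polynomial bound on the inverse conormal symbol gives sharp $L^p$ asymptotics.** We integrate the solution several times along the cylinder, so that Young's inequality applies. The local estimate then recovers the lost derivatives one at a time. This replaces the cone calculus, and it needs no $L^2$ theory, sharp parameter-dependent estimate or multiplier theorem.
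3. **One decomposition, (9) below, gives both domains, the Fredholm property and the relative index.** We use no parametrix, no Fredholm theorem on weighted spaces, no comparison with the domains of a frozen problem and no index homotopy.

Several ingredients are borrowed, and all of them are proved below:

- The algebra of normal boundary conditions follows Grubb [G, §1.6] and [CSS].
- Testing an estimate on exponentials is Agmon's device [A].
- The contour shift is that of [AN, Ko].
- Recursion (7) is Frobenius' method, as used in [SS, GKM, Kr, RSS].
- The duality and compactness arguments in §5 follow [GM].

## 2. The theorem

### Geometry and operators

Let $M$, the $\operatorname{int}\mathbb D$ of [CSS], be an $(n+1)$-dimensional manifold with boundary which equals $(0,1)_t\times X$ outside a compact set. Here $X$ is a compact manifold with boundary, not necessarily connected, and the tip is at $t\to0$. Extend $t$ to a positive smooth function on $M$.

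Put $s=-\log t$, so that the end is half of the cylinder $Z=\mathbb R_s\times X$. Metrics, Hermitian bundles and the collar of $\partial M$ are independent of $s$ on the end. Sections in $C_c^\infty$ vanish near the tip but need not vanish on $\partial M$. Fix a cut-off function $\omega(t)$ supported in the end and equal to $1$ near the tip.

Call a differential operator *admissible* if on the end it is built from $t\partial_t=-\partial_s$ and derivatives along $X$, with coefficients smooth up to $t=0$. We study
$$A=t^{-\mu}P,\qquad T=(t^{-k}B_k)_{0\le k<\mu}.$$
Here $P$ is admissible of order $\mu\ge1$ on a bundle $E$. Each $B_k$ is an admissible operator of order $k$ followed by restriction to $\partial M$. It takes values in a bundle $F_k$, possibly of rank zero.

Write $B=(B_k)$, $F=\bigoplus F_k$ and $\mathcal P=(P,B)$. On the end, Taylor's formula gives
$$\mathcal P=\sum_{i<\mu}t^i\mathcal P_i+t^\mu\mathcal P',$$
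where the $\mathcal P_i$ are translation invariant on $Z$ and $\mathcal P'$ is admissible. We write $\mathcal P_0=(P^\circ,B^\circ)$.

The hypotheses are those of [CSS].

- **Normality.** The coefficient of the normal derivative $\partial_\nu^k$ in $B_k$ maps onto $F_k$, also at $t=0$.
- **$\mathbb D$-ellipticity.** Both $\mathcal P$ on $M$ and $\mathcal P_0$ on $Z$ are elliptic: the principal symbol is invertible and the Shapiro–Lopatinskii condition holds. The symbols of $\mathcal P_0$ are the "rescaled symbols" of [CSS].

### Spaces

Let $1<p<\infty$ and $1/p+1/q=1$. The spaces of [CSS] are $\mathcal H_p^{l,\delta}=t^{\delta-(n+1)/2}W^{l,p}(M)$, with Sobolev norms taken in the variables $(s,x)$. Conjugation by $t^{(n+1)/2}$ preserves the hypotheses, so we normalize to
$$\mathcal H_p^{l,\delta}=t^\delta W^{l,p}(M;E).$$
Adjoints then refer to the unweighted $L^2$ pairing. Put
$$W=W^{\mu,p}(M;E),\qquad Y=L^p(M;E)\oplus\bigoplus_kW^{\mu-k-1/p,p}(\partial M;F_k),$$
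and $L_\delta=t^\delta L^p$, $W_\delta=t^\delta W$, $Y_\delta=t^\delta Y$. Thus $\mathcal P:W_\delta\to Y_\delta$ is bounded. We use the same letters for spaces over $Z$, over $X$ and over open sets.

Fix $\gamma\in\mathbb R$. The operator $A_{T,\min}$, with domain $D_{\min}$, is the closure in $L_\gamma$ of $A$ acting on the smooth sections in $\ker T$ that vanish to infinite order at the tip. The operator $A_{T,\max}$ acts as $A$ on
$$D_{\max}=\{u\in W_\gamma: Tu=0,\ Au\in L_\gamma\}=\{u\in W_\gamma:Bu=0,\ Pu\in L_{\gamma+\mu}\}.$$

### Conormal symbols

Define polynomials $\hat{\mathcal P}_i(z):W(X)\to Y(X)$ by
$$\mathcal P_i(t^zv)=t^z\hat{\mathcal P}_i(z)v.$$
The variable used in [CSS] is $\frac{n+1}2-z$. Lemma 4 shows that $R(z)=\hat{\mathcal P}_0(z)^{-1}$ is meromorphic, with finitely many poles in each vertical strip. The real parts of the poles form the discrete set of *critical weights*.

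Let $\sum_kR_k(z-\lambda)^{-k-1}$ be the principal part at $\lambda$ of $r_0(z)=R(z)(\,\cdot\,,0)$. Let $m(\lambda)$ be the rank of the block matrix $(R_{j+k})_{j,k\ge0}$. This is the multiplicity $M(r_0,\cdot)$ of [CSS].

**Theorem ([CSS]).** *Assume normality and $\mathbb D$-ellipticity. For every $\gamma\in\mathbb R$ and $1<p<\infty$ the following hold.*

**(a)** *The minimal domain is*
$$D_{\min}=\Big\{u\in\bigcap_{\varepsilon>0}W_{\gamma+\mu-\varepsilon}:Tu=0,\ Au\in L_\gamma\Big\}.$$
*If $\gamma+\mu$ is not critical, then $D_{\min}=W_{\gamma+\mu}\cap\ker T$.*

**(b)** *$D_{\max}=D_{\min}\oplus\mathcal E$, where $\mathcal E$ is a finite-dimensional space of smooth sections. It is obtained from $\hat{\mathcal P}_0,\dots,\hat{\mathcal P}_{\mu-1}$ by formulas (7) and (8).*

**(c)** *Both realizations are Fredholm, and*
$$\operatorname{ind}A_{T,\max}-\operatorname{ind}A_{T,\min}=\dim\mathcal E=\sum_{\gamma<\operatorname{Re}\lambda<\gamma+\mu}m(\lambda).$$

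**(d)** *Let $A^t$ be the formal adjoint and $\tilde T$ the adjoint boundary condition constructed in §3. As operators in $\mathcal H_q^{0,-\gamma}$,*
$$A_{T,\min}^*=(A^t)_{\tilde T,\max},\qquad A_{T,\max}^*=(A^t)_{\tilde T,\min}.$$

### Quoted results

Besides Rellich's theorem and basic functional analysis, we use three facts. None of them involves singular spaces.

**(E) Local elliptic estimate** [ADN, §10]. Let $\mathcal P$ be elliptic, and let $U\Subset V$ be relatively compact open sets, which may meet the boundary. For $u\in W^{\mu,p}_{\rm loc}$,
$$\|u\|_{W(U)}\le C\big(\|\mathcal Pu\|_{Y(V)}+\|u\|_{L^p(V)}\big).$$
The constant depends on $\mathcal P$ only through the ellipticity constants and bounds for the coefficients and their derivatives. If $\mathcal Pu$ is smooth, so is $u$.

**(T) Traces** [T, §2.9]. On a half-space, the Cauchy data $\rho u=(\partial_\nu^ku|_\partial)_{k<\mu}$ define a bounded map $W^{l,p}\to\prod_kW^{l-k-1/p,p}$ for every integer $l\ge\mu$. It has a bounded right inverse independent of $l$.

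**(F) Fredholm theory.** A holomorphic family of Fredholm operators on $\mathbb C$ that is invertible at one point has a meromorphic inverse, whose principal parts have finite rank [GGK, §XI.8]. A closed operator whose domain embeds compactly in the ambient space has finite-dimensional kernel and closed range (Peetre's lemma, [LM, Ch. 2, §5]).

## 3. Local theory and the proof of (d)

**Lemma 1.**

*(i) $B$ has a right inverse $K$ that preserves $C_c^\infty$ and is bounded from $t^\delta\prod_kW^{l-k-1/p,p}$ to $\mathcal H_p^{l,\delta}$ for all $\delta$ and all integers $l\ge\mu$. On $X$, the operator $\hat B^\circ(z)$ has a bounded right inverse $K_X(z)$ that is polynomial in $z$.*

*(ii) There are admissible boundary operators $B',\tilde B,\tilde B'$ such that*
$$(Pu,v)-(u,P^*v)=(Bu,\tilde B'v)_{\partial M}+(B'u,\tilde Bv)_{\partial M}\tag{1}$$
*for $u\in W^{\mu,p}_{\rm loc}$ and $v\in W^{\mu,q}_{\rm loc}$, one of them compactly supported. Each of the pairs $(B,B')$ and $(\tilde B',\tilde B)$ attains arbitrary $C_c^\infty$ data on a test section supported near those data. The problem $(P^*,\tilde B)$ is normal and $\mathbb D$-elliptic.*

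*Proof.* Write $B=S\rho$. The matrix $S$ is lower triangular, with tangential entries $S_{jk}$ of order at most $j-k$. Let $S'$ be the diagonal matrix of orthogonal projections onto the bundles $\ker S_{kk}$.

By normality, $g\mapsto(Sg,S'g)$ is triangular with invertible diagonal. Forward substitution gives its inverse $(g,g')\mapsto\Gamma g+\Gamma'g'$, where $\Gamma$ and $\Gamma'$ are admissible triangular matrices with the same orders as $S$.

(i) Patch the right inverses in (T) with cut-offs that are periodic in $s$ on the end. This gives a right inverse of $\rho$, and we compose it with $\Gamma$. On $X$, use the conormal symbol of $\Gamma$ instead.

(ii) Integration by parts gives
$$(Pu,v)-(u,P^*v)=(\mathfrak A\rho u,\rho v)_{\partial M},$$
where $\mathfrak A_{jk}$ is a tangential differential operator of order at most $\mu-1-j-k$. The antidiagonal entries are, up to sign, the coefficient of $\partial_\nu^\mu$ in $P$, which is invertible. So $\mathfrak A$ also has a differential inverse. Set
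$$B'=S'\rho,\qquad \tilde B'=(\mathfrak A\Gamma)^*\rho,\qquad \tilde B=(\mathfrak A\Gamma')^*\rho .$$
Then (1) follows from $\rho=\Gamma B+\Gamma'B'$. Each pair is $\rho$ followed by a differential operator with a differential inverse, so it attains arbitrary data.

The $k$-th component of $\tilde B$ has order $\mu-1-k$. Its leading normal coefficient is the adjoint of the injective map $\mathfrak A_{\mu-1-k,k}\Gamma'_{kk}$. Hence $\tilde B$ is normal.

It remains to check the Shapiro–Lopatinskii condition. Fix a nonzero boundary covector, possibly at $t=0$. The principal parts of $P,B,\tilde B$ define operators $\mathsf p,\mathsf b,\tilde{\mathsf b}$ on the half-line, and the principal part of (1) is their Green formula.

Let $v$ be a decaying solution of $\mathsf p^*v=0$ with $\tilde{\mathsf b}v=0$. By ellipticity there is a rapidly decreasing $u$ with $\mathsf pu=v$ and $\mathsf bu=0$. Green's formula gives $\|v\|_2^2=0$. So $\tilde{\mathsf b}$ is injective on the decaying solutions.

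The polynomial $\det\mathsf p$ has $\mu\operatorname{rk}E$ roots, none of them real, and $\operatorname{rk}F$ of them correspond to decaying solutions for $\mathsf p$. The conjugates of the others correspond to decaying solutions for $\mathsf p^*$. Their number is $\mu\operatorname{rk}E-\operatorname{rk}F$, which is the number of conditions in $\tilde B$. So $\tilde{\mathsf b}$ is bijective on the decaying solutions. ∎

Statement (ii) is symmetric in $(P,B)$ and $(P^*,\tilde B)$, so everything below also holds with the two problems exchanged. Setting $t=0$ in the coefficients gives (ii) for $\mathcal P_0$ on $Z$. The next two lemmas likewise hold both for $\mathcal P$ on $M$ and for $\mathcal P_0$ on $Z$.

**Lemma 2.** *Let $u,f\in L^p_{\rm loc}$ satisfy $(u,P^*\varphi)=(f,\varphi)$ for all $\varphi\in C_c^\infty\cap\ker\tilde B$. Then $u\in W^{\mu,p}_{\rm loc}$, $Pu=f$ and $Bu=0$.*

This is the classical regularity of weak solutions at a smooth boundary. The appendix derives it from (E).

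**Lemma 3.** *For every $\delta\in\mathbb R$: if $u\in W^{\mu,p}_{\rm loc}\cap L_\delta$ and $\mathcal Pu\in Y_\delta$, then $u\in W_\delta$.*

*Proof.* The translates of $\mathcal P$ converge with all derivatives to the elliptic problem $\mathcal P_0$. So (E) holds with a single constant for the slabs $U=(j,j+1)\times X$ and $V=(j-1,j+2)\times X$. Multiply by $e^{\delta j}$, take $p$-th powers and sum over $j$. ∎

Number the components of $\tilde B$ by their orders. We have $A^t=P^*t^{-\mu}$, and we define
$$\tilde T=(t^{\mu-k}\tilde B_kt^{-\mu})_{0\le k<\mu}.$$
Then $(A^t,\tilde T)$ satisfies the hypotheses of the theorem. By (1), $\tilde Tv=0$ exactly when $(A\varphi,v)=(\varphi,A^tv)$ for all $\varphi\in C_c^\infty\cap\ker T$. So $\tilde T$ has the same kernel as the adjoint condition of [CSS].

Applying the projection $1-KB$ to approximating sequences shows that $C_c^\infty\cap\ker T$ is dense in every $W_\delta\cap\ker T$. The norm of $W_{\gamma+\mu}$ dominates the graph norm, so $C_c^\infty\cap\ker T$ is a core for $A_{T,\min}$. Density and (1) also give, for every $\delta$,
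$$(Au,v)=(u,A^tv)\qquad\text{for }u\in W_{\delta+\mu}\cap\ker T,\quad v\in\mathcal H_q^{\mu,-\delta}\cap\ker\tilde T.\tag{2}$$

**Proof of (d).** Formula (2) shows that $(A^t)_{\tilde T,\max}\subset A_{T,\min}^*$.

Conversely, let $A_{T,\min}^*v=g$ and put $v'=t^{-\mu}v$. Then $(P\varphi,v')=(\varphi,g)$ for all $\varphi\in C_c^\infty\cap\ker B$. Lemma 2 gives $v'\in W^{\mu,q}_{\rm loc}$, $P^*v'=g$ and $\tilde Bv'=0$. Both $v'$ and $g$ lie in $\mathcal H_q^{0,-\gamma-\mu}$, so Lemma 3 gives $v\in\mathcal H_q^{\mu,-\gamma}$. This proves the first identity.

By symmetry, $((A^t)_{\tilde T,\min})^*=A_{T,\max}$. In particular, $A_{T,\max}$ is closed. The spaces are reflexive, so taking adjoints gives the second identity. ∎

## 4. Asymptotics on the cylinder

We use the Laplace transform $\hat u(z)=\int e^{zs}u(s)\,ds$. It turns $\mathcal P_0$ into $\hat{\mathcal P}_0(z)$.

**Lemma 4.** *$R(z)$ is meromorphic, with principal parts of finite rank. In each vertical strip it has finitely many poles, and $\|R(z)\|\le C|z|^\mu$ for large $|\operatorname{Im}z|$.*

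*Proof.* Apply (E) to $e^{-zs}v(x)$ on one pair of slabs. For $z$ in a vertical strip with $|z|\ge1$, this gives
$$\|v\|_{W(X)}+|z|\,\|v\|_{L^p(X)}\le C\big(|z|^\mu\|\hat{\mathcal P}_0(z)v\|_{Y(X)}+\|v\|_{L^p(X)}\big).$$
For large $|\operatorname{Im}z|$ the last term can be absorbed, so
$$\|v\|_{W(X)}\le C|z|^\mu\|\hat{\mathcal P}_0(z)v\|_{Y(X)}.\tag{3}$$

We claim that $\hat{\mathcal P}_0(z)$ is onto for $z=i\tau$ with $\tau$ large and real. The operator $\hat B^\circ(z)$ is onto by Lemma 1, and $\hat P^\circ(z)\ker\hat B^\circ(z)$ is closed by (3). It therefore suffices to show that any $v\in L^q(X)$ annihilating this space is zero.

For $\varphi\in C_c^\infty(Z)\cap\ker B^\circ$ we have $\hat\varphi(z)\in\ker\hat B^\circ(z)$, and hence
$$(P^\circ\varphi,t^zv)=(\hat P^\circ(z)\hat\varphi(z),v)_X=0.$$
By Lemma 2, $t^zv$ is a $W^{\mu,q}_{\rm loc}$ solution of the homogeneous adjoint problem. Estimate (3) for that problem gives $v=0$.

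The operators $\hat{\mathcal P}_0(z)$ differ from one another by terms of lower order, which are compact. So they are all Fredholm of index zero. Now apply (F) and (3). ∎

A *power-log function* with exponent $\lambda$ is a finite sum $w=t^\lambda\sum_k(\log t)^kv_k$ with $v_k\in W(X)$. Equivalently, $w=\operatorname{Res}_{z=\lambda}t^zh(z)$ for a meromorphic germ $h$. The function $w$ and the principal part of $h$ determine each other.

Let $N_\lambda$ be the space of such functions with $\mathcal P_0w=0$. This equation says that $\hat{\mathcal P}_0h$ is holomorphic at $\lambda$. Therefore
$$N_\lambda=\{\operatorname{Res}_{z=\lambda}t^zR(z)g(z):\ g\text{ holomorphic at }\lambda\}.\tag{4}$$
Put $N(\alpha,\beta)=\bigoplus_{\alpha<\operatorname{Re}\lambda<\beta}N_\lambda$. This space is invariant under $\partial_s$, and it is finite-dimensional by Lemma 4.

**Lemma 5.**

*(i) $\dim N_\lambda=m(\lambda)$.*

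*(ii) Let $w$ be a finite sum of nonzero power-log functions with distinct exponents. Then $\omega w\in L_\delta$ if and only if all exponents have real part greater than $\delta$. In that case $\omega w\in W_\delta$.*

*Proof.* (i) Let $w=\operatorname{Res}t^zh\in N_\lambda$. Subtracting the holomorphic germ $K_X\hat B^\circ h$ from $h$ leaves $w$ unchanged and makes $\hat B^\circ h=0$. So in (4) it suffices to take $g=(f,0)$. If $f=\sum_kf_k(z-\lambda)^k$, the coefficient of $(z-\lambda)^{-j-1}$ in $r_0f$ is $\sum_kR_{j+k}f_k$. Thus $N_\lambda$ is isomorphic to the range of $(R_{j+k})$.

(ii) If $\omega w\in L_\delta$, the same holds with $w$ replaced by any translate in $s$. The translates span a finite-dimensional space, which therefore contains $\pi(\partial_s)w$ for every polynomial $\pi$. For each exponent $\lambda$, a suitable $\pi$ gives $t^\lambda v$ with $v\ne0$. This forces $\operatorname{Re}\lambda>\delta$. The rest is clear. ∎

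The next proposition is the main step.

**Proposition 6.** *Let $\alpha<\beta\le\alpha+1$, with $\beta$ not critical. If $u\in W_\alpha$ and $\mathcal Pu\in Y_\beta$, then $u-\omega w\in W_\beta$ for some $w\in N(\alpha,\beta)$.*

*Proof.* Replacing $u$ by $\omega u$ changes it by a compactly supported section. So we may regard $u$ as a section on $Z$ that vanishes for $s\le0$. It suffices to find $w\in N(\alpha,\beta)$ with $u-w\in W_\beta(Z)$.

Since $\mathcal P-\mathcal P_0$ carries a factor $t$, we have $f:=\mathcal P_0u\in Y_\beta(Z)$. Boundary data are traces of Sobolev functions, so Fubini's theorem and the trace theorem on $X$ give $e^{\beta s}f\in L^p(\mathbb R;Y(X))$. Hence $\hat f$ is holomorphic for $\operatorname{Re}z<\beta$, and $\hat u=R\hat f$ for $\operatorname{Re}z<\alpha$.

*Step 1: integrate.* Fix $c>\beta$ and put
$$Ju(s)=\int_0^\infty e^{-cr}u(s-r)\,dr.$$
This operator commutes with $\mathcal P_0$ and is bounded on $W_\delta(Z)$ and $Y_\delta(Z)$ for $\delta<c$. It satisfies $(c+\partial_s)J=1$ and $\widehat{Ju}=(c-z)^{-1}\hat u$.

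Let $d=\mu+2$ and $G(z)=(c-z)^{-d}R(z)$. By Lemma 4 and Cauchy's estimates, $G$ and its derivatives are $O(|z|^{-2})$ at infinity in vertical strips. For noncritical $\delta<c$, define
$$k_\delta(s)=\frac1{2\pi i}\int_{\operatorname{Re}z=\delta}e^{-zs}G(z)\,dz.$$
Estimating this integral directly, and again after two integrations by parts, gives
$$\|k_\delta(s)\|_{Y(X)\to W(X)}\le \frac{Ce^{-\delta s}}{1+s^2}.\tag{5}$$

Choose a noncritical $\sigma<\alpha$. Then $J^du=k_\sigma*f$. Indeed, after multiplication by $e^{\sigma s}$, both sides are integrable and have the same Fourier transform.

*Step 2: shift the contour.* By the residue theorem,
$$k_\sigma(s)=k_\beta(s)-\sum_{\sigma<\operatorname{Re}\lambda<\beta}\operatorname{Res}_{z=\lambda}e^{-zs}G(z).$$
Convolving with $f$ gives
$$J^du=k_\beta*f+w',\qquad w'=-\sum_{\sigma<\operatorname{Re}\lambda<\beta}\operatorname{Res}_{z=\lambda}t^zG(z)\hat f(z).\tag{6}$$
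Here $w'\in N(\sigma,\beta)$ by (4). Moreover $k_\beta*f\in L_\beta(Z)$ by (5) and Young's inequality.

*Step 3: differentiate.* For $0\le j\le d$, put
$$u_j=J^{d-j}u-(c+\partial_s)^jw'.$$
Each $u_j$ lies in $W^{\mu,p}_{\rm loc}$, and $\mathcal P_0u_j=J^{d-j}f\in Y_\beta(Z)$. By (6), $u_0\in L_\beta(Z)$.

If $u_j\in L_\beta(Z)$, then $u_j\in W_\beta(Z)$ by Lemma 3. For $j<d$ it follows that $u_{j+1}=(c+\partial_s)u_j\in L_\beta(Z)$. By induction,
$$u-w=u_d\in W_\beta(Z),\qquad\text{where } w=(c+\partial_s)^dw'\in N(\sigma,\beta).$$
Finally, $\omega w=\omega u-\omega u_d\in L_\alpha$. So $w\in N(\alpha,\beta)$ by Lemma 5(ii). ∎

## 5. Proof of (a), (b) and (c)

### The singular functions

Let $w\in N_\lambda$ with $\operatorname{Re}\lambda>\gamma$. Let $h_0$ be the principal part for which $w=\operatorname{Res}_{z=\lambda}t^zh_0(z)$. Put $w_0=w$ and, for $1\le j<\mu$,
$$h_j(z)=-R(z+j)\sum_{i=1}^j\hat{\mathcal P}_i(z+j-i)\,h_{j-i}(z),\qquad w_j=\operatorname{Res}_{z=\lambda}t^{z+j}h_j(z).\tag{7}$$
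Then $w_j$ is a power-log function with exponent $\lambda+j$, and by construction
$$\sum_{i=0}^jt^i\mathcal P_iw_{j-i}=0\qquad(0\le j<\mu).$$
By (E) and induction, each $w_j$ is smooth. Define
$$\Phi w=\omega\,(w_0+\dots+w_{\mu-1}),\qquad \Theta w=(1-KB)\Phi w.\tag{8}$$

In $\mathcal P\Phi w$, the terms $t^i\mathcal P_iw_j$ with $i+j<\mu$ cancel near the tip. So $\mathcal P\Phi w$ and all its derivatives in $(s,x)$ are $O(t^{\operatorname{Re}\lambda+\mu-\varepsilon})$ for every $\varepsilon>0$. Since $\operatorname{Re}\lambda>\gamma$, Lemma 1(i) shows that
$$\Theta w-\Phi w\in\mathcal H_p^{l,\gamma+\mu+\varepsilon}\qquad\text{for all $l$ and small $\varepsilon>0$}.$$
Thus $\Theta w$ is smooth and lies in $W_\gamma$, with $B\Theta w=0$ and $P\Theta w\in L_{\gamma+\mu}$. In other words, $\Theta w\in D_{\max}$.

Extend $\Phi$ and $\Theta$ linearly, and put
$$\mathcal E=\Theta N(\gamma,\gamma+\mu).$$

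### The decomposition

Write $D_\beta=D_{\max}\cap W_\beta$.

**Proposition 7.** *For every noncritical $\beta\in(\gamma,\gamma+\mu]$, the map $\Theta$ is injective on $N(\gamma,\beta)$, and*
$$D_{\max}=D_\beta\oplus\Theta N(\gamma,\beta).\tag{9}$$

*Proof.* Choose $\gamma=\beta_0<\beta_1<\dots<\beta_l=\beta$, with steps at most $1$ and with $\beta_1,\dots,\beta_l$ noncritical.

Let $u\in D_{\beta_j}$. Proposition 6 gives $w\in N(\beta_j,\beta_{j+1})$ with $u-\omega w\in W_{\beta_{j+1}}$. The exponents of the corrections (7) have real part greater than $\beta_j+1$, so $\Theta w-\omega w\in W_{\beta_{j+1}}$. Hence $u-\Theta w\in D_{\beta_{j+1}}$. Starting from $D_{\beta_0}=D_{\max}$, we find that the two summands in (9) span $D_{\max}$.

Now let $0\ne w\in N(\gamma,\beta)$. A component of $w$ whose exponent has least real part is not cancelled by any correction in $\Phi w$. By Lemma 5(ii), $\Phi w\notin L_\beta$, and so $\Theta w\notin L_\beta$. This gives injectivity and directness. ∎

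Let $\varepsilon>0$ be small. Taking $\beta=\gamma+\varepsilon$ in (9), for the given problem and for its adjoint, we obtain
$$D_{\max}\subset W_{\gamma+\varepsilon},\qquad D\big((A^t)_{\tilde T,\max}\big)\subset\mathcal H_q^{\mu,-\gamma+\varepsilon}.\tag{10}$$
Taking $\beta=\gamma+\mu-\varepsilon$, we obtain
$$D_{\max}=D_{\gamma+\mu-\varepsilon}\oplus\mathcal E.\tag{11}$$

**Proof of (a) and (b).** The space $D_{\gamma+\mu-\varepsilon}$ is complete in the norm $\|u\|_{W_{\gamma+\mu-\varepsilon}}+\|Au\|_{L_\gamma}$. Its inclusion into $D_{\max}$, which is complete in the graph norm, is bounded. By (11) the range of this inclusion has finite codimension, and hence is closed. It contains the initial domain, so $D_{\min}\subset D_{\gamma+\mu-\varepsilon}$.

Conversely, let $u\in D_{\gamma+\mu-\varepsilon}$. By (10), formula (2) with $\delta=\gamma-\varepsilon$ gives $(Au,v)=(u,A^tv)$ for every $v$ in the domain of $(A^t)_{\tilde T,\max}$. Since $Au\in L_\gamma$, part (d) shows that $u$ lies in the domain of $A_{T,\min}^{**}=A_{T,\min}$.

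Thus $D_{\min}=D_{\gamma+\mu-\varepsilon}$ for all small $\varepsilon$. This is the first claim of (a), and (11) becomes (b).

If $\gamma+\mu$ is not critical, (9) also gives $D_{\max}=D_{\gamma+\mu}\oplus\mathcal E$. Since $D_{\gamma+\mu}\subset D_{\min}$, it follows that
$$D_{\min}=D_{\gamma+\mu}=W_{\gamma+\mu}\cap\ker T.\qquad∎$$

**Proof of (c).** The inclusions (10) are bounded by the closed graph theorem. By Rellich's theorem and the gain in weight, both maximal domains embed compactly in their ambient spaces. By (F), the four realizations in (d) have finite-dimensional kernels and closed ranges. They are pairwise adjoint, so all four are Fredholm.

The difference of the indices is $\dim D_{\max}/D_{\min}=\dim\mathcal E$. By Proposition 7 and Lemma 5(i), this equals the stated sum. ∎

## Appendix. Proof of Lemma 2

The lemma is classical; compare [S] and [H]. We use the standard method: gain normal regularity from the equation, then gain tangential regularity by difference quotients.

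The statement is local. Work in a small half-ball $U\subset\{(y,r):y\in\mathbb R^n,\ r\ge0\}$, with the bundles trivialized. Extend $\mathcal P$ from $U$ to a uniformly elliptic problem on the half-space, by interpolating with its coefficients at the centre. Summing (E) over unit cubes gives
$$\|v\|_W\le C(\|\mathcal Pv\|_Y+\|v\|_{L^p}).$$
We say that $u$ lies *locally* in a space if $\chi u$ lies in it for every $\chi\in C_c^\infty(U)$.

**The estimate with less tangential regularity.** In this appendix $\alpha,\beta$ are multi-indices and $\partial_j=\partial/\partial y_j$. For $0<\varepsilon\le1$, put
$$\Lambda^\alpha=\prod_j(1+\varepsilon\partial_j)^{\alpha_j}.$$
Let $H$ be $Y$ or one of the spaces $W^{k,p}$. The inverse of $1+\varepsilon\partial_j$ is convolution in $y_j$ with a probability measure. So for $\beta\le\alpha$, the operators $\Lambda^{-\alpha}(\varepsilon\partial_y)^\beta$ are bounded on $H$ uniformly in $\varepsilon$. Consequently
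$$\Lambda^\alpha H=\sum_{\beta\le\alpha}\partial_y^\beta H$$
does not depend on $\varepsilon$. We give it the norm $\|\Lambda^{-\alpha}\cdot\|_H$.

For a coefficient $a$, Leibniz' rule gives
$$a\Lambda^\alpha=\Lambda^\alpha a+\varepsilon\sum_{\beta\le\alpha}(\varepsilon\partial_y)^\beta a_{\beta,\varepsilon},$$
where the functions $a_{\beta,\varepsilon}$ and their derivatives are bounded uniformly in $\varepsilon$. Traces commute with $\partial_y$. Hence $\mathcal P$ maps $\Lambda^\alpha W$ to $\Lambda^\alpha Y$, and $\Lambda^{-\alpha}\mathcal P\Lambda^\alpha=\mathcal P+O(\varepsilon)$ as operators $W\to Y$. For small $\varepsilon$ the error can be absorbed, so
$$\|v\|_{\Lambda^\alpha W}\le C\big(\|\mathcal Pv\|_{\Lambda^\alpha Y}+\|v\|_{\Lambda^\alpha L^p}\big),\qquad v\in\Lambda^\alpha W.\tag{12}$$

**Normal regularity.** For $r>0$ we have $Pu=f$ in the sense of distributions. The coefficient of $\partial_r^\mu$ in $P$ is invertible, so for $\chi\in C_c^\infty(U)$,
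$$(1-\partial_r)^\mu(\chi u)=af+\sum_{j<\mu}(1-\partial_r)^jQ_ju .$$
Here the $Q_j$ are differential operators in $y$. Their coefficients and $a$ are compactly supported in $U$.

On distributions with bounded support in $r$, the inverse of $1-\partial_r$ is $Ig(r)=\int_0^\infty e^{-r'}g(r+r')\,dr'$. Thus
$$\chi u=I^\mu(af)+\sum_{j<\mu}I^{\mu-j}Q_ju.$$
The operator $I$ maps $\Lambda^\alpha W^{k,p}$ into $\Lambda^{\alpha+(1,\dots,1)}W^{k+1,p}$. Starting from $u\in L^p_{\rm loc}$, induction on $k=0,\dots,\mu-1$ shows that $u$ lies locally in $\Lambda^\alpha W$ for some $\alpha$.

**The boundary condition.** For a fixed second argument $\varphi\in C_c^\infty(U)$, formula (1) extends by density to first arguments in $\Lambda^\alpha W$. The hypothesis therefore gives $(Bu,\tilde B'\varphi)_{\partial M}=0$ whenever $\tilde B\varphi=0$. Since $\tilde B'\varphi$ is arbitrary, $Bu=0$.

**Tangential regularity.** Suppose that $u$ lies locally in $\Lambda^\alpha W$ and that $\alpha_j\ge1$. Let $v=\chi u$. Then $\partial_jv\in\Lambda^\alpha L^p$, and
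$$\partial_j\mathcal Pv=\partial_j(\chi f,0)+\partial_j[\mathcal P,\chi]u\in\Lambda^\alpha Y,$$
because the orders of $\partial_j[\mathcal P,\chi]$ do not exceed those of $\mathcal P$.

Apply (12) to the difference quotients of $v$ in $y_j$. The commutator of $\mathcal P$ with a difference quotient is bounded from $\Lambda^\alpha W$ to $\Lambda^\alpha Y$, uniformly in the step. So the quotients are bounded in the reflexive space $\Lambda^\alpha W$. Hence $\partial_jv\in\Lambda^\alpha W$, and therefore $v\in\Lambda^{\alpha-e_j}W$. After $|\alpha|$ such steps, $u$ lies locally in $W$.

At an interior point, treat all variables as tangential. Then $L^p\subset\Lambda^{(\mu,\dots,\mu)}W$, and only (12) and the last step are needed. ∎
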